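# Cancelling Relative Acceleration Noise with Three-path Matter-wave Interferometers: Application to Entangling Masses via Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proposals to entangle two masses through gravity require the acceleration noise of the apparatus to stay below about $1\ \mathrm{fm\,s^{-2}}/\sqrt{\mathrm{Hz}}$. We show that this requirement can be removed without adding masses or tracking the noise. If each mass follows three paths, and both are split by the same forces, there is an entanglement witness whose value is exactly independent of the acceleration of the apparatus, whatever its strength or spectrum. A fractional force mismatch $\epsilon$ restores a noise limit, relaxed by a factor of order $1/\epsilon$. One further light mass also cancels gravity-gradient dephasing. In general, for interferometers with prescribed paths, we prove that $\ell+1$ masses are necessary and sufficient for gravitationally generated entanglement to survive arbitrarily strong noise up to multipole order $\ell$. We also prove that two masses need three paths each, and that our signal has the best possible scaling with their distance.

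---

Whether gravity can entangle two masses is one of the few questions about its quantum nature that a laboratory might answer [1,2]. In the quantum gravity-induced entanglement of masses (QGEM) protocol, each mass passes through a two-path interferometer, and their mutual attraction produces an entangling phase $\Phi_{\rm eff}$.

Random accelerations of the apparatus are a major obstacle. Toroš et al. [3] placed the experiment in a freely falling capsule and found that entanglement is witnessed when

$$\Phi_{\rm eff}>\Gamma_{\rm jitter}+\Gamma_{\rm gg}+\Gamma_{\rm d}. \tag{1}$$

The three terms are due to non-inertial jitter of the capsule, gravity-gradient noise (GGN) and decoherence. The first limits the acceleration noise to $S_{AA}^{1/2}\lesssim\sqrt{G\hbar/d^3}\sim1\ \mathrm{fm\,s^{-2}}/\sqrt{\mathrm{Hz}}$ at separation $d$ [3,4]. This constraint still shapes current designs [5,6].

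Several remedies are known. Dynamical decoupling suppresses slow noise [7], and correlations between noise components can be exploited [8]. The closest earlier work is by Pedernales and Plenio [9]. They recover an *interference pattern* from $\ell+1$ interferometers under noise of multipole order $\ell$, using finite differences (see also [10]). To protect *entanglement* against uniform noise they use four interferometers, forming two entangled pairs, and they double the setup again for the next order. Independent forces on the two masses pose a different problem, which has been addressed by active error correction [11,12].

Here we show that entanglement can be generated from a product state, and witnessed, with only $\ell+1$ masses in total, and that no smaller number works. The results are as follows.

| Setup | Arbitrarily strong noise | Outcome |
|---|---|---|
| Two masses, one with two paths | acceleration | separable |
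| Two masses, three paths each | acceleration | signal $\propto d^{-4}$, which is optimal |
| Three masses, two paths each | acceleration | signal $\propto d^{-3}$ |
| $\ell+1$ masses, three paths each | order $\ell$ | signal $\propto d^{-4}$ |
| At most $\ell$ masses | order $\ell$ | separable |

Multi-path QGEM was studied under independent decoherence in [13]. The protection we use is that of a decoherence-free subspace [14], and the block structure of states invariant under local phases is known [15]. The new ingredient is a gravitational phase, accumulated around a cycle of three configurations, which survives the noise and certifies entanglement.

Sec. I sets up the model, and Sec. II identifies coherences that the noise cannot reach. Sec. III builds a witness from them and estimates its performance. Sec. IV proves the lower bounds.

## I. Reference frames and multi-path matter-waves

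We work in the frame of the capsule. Mass $m_k$ starts at rest at $\mathbf D_k$ and carries internal states $|j\rangle$, which we call spins. In state $j$ it feels a uniform force $\mathbf f_{k,j}(t)=m_k\ddot{\mathbf u}_{k,j}(t)$. The displacement $\mathbf u_{k,j}$ and its velocity vanish at $t=0$ and $t=t_f$, so every loop is closed. The Hamiltonian is

$$H=\sum_k\Big[\frac{\mathbf p_k^2}{2m_k}+m_kU(\mathbf x_k,t)-\sum_j|j\rangle\langle j|_k\,\mathbf f_{k,j}\cdot(\mathbf x_k-\mathbf D_k)\Big]+V, \tag{2}$$

where $V$ is the mutual Newtonian energy and

$$U(\mathbf x,t)=\mathbf a(t)\cdot\mathbf x+\tfrac12\mathbf x^{T}\mathsf T(t)\,\mathbf x+\dots \tag{3}$$

The noise has *order* $\ell$ if $U$ is a polynomial of degree at most $\ell$, with arbitrary random time-dependent coefficients. Jitter is order 1, and GGN is included at order 2.

We divide the masses between two parties, A and B, whose joint spin labels are $\alpha$ and $\beta$. As in [1,3], phases can be evaluated along the unperturbed paths [16]. An initial product state then becomes

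$$|\Psi\rangle=\sum_{\alpha,\beta}c_\alpha c'_\beta\,e^{i(\phi_{\alpha\beta}+\theta^A_\alpha+\theta^B_\beta)}|\alpha\beta\rangle. \tag{4}$$

Here $\phi_{\alpha\beta}$ is the noise-free phase, and

$$\theta^A_\alpha=-\frac1\hbar\sum_{k\in A}m_k\int_0^{t_f}U(\mathbf D_k+\mathbf u_{k,\alpha_k},t)\,dt, \tag{5}$$

with the same definition for B. We call Eq. (4) the *path model*. For orders 1 and 2 we will also establish the noise cancellation beyond this model.

Our basic interferometer uses a spin 1, such as that of a nitrogen-vacancy centre. A magnetic gradient produces the three paths

$$\mathbf u_j(t)=j\,h\,\chi(t)\,\hat{\mathbf x},\qquad j=-1,0,1, \tag{6}$$

of total width $\Delta x=2h$. We take the profile $\chi$ from [3]. It rises from 0 to 1 under constant acceleration and then deceleration, each lasting $t_a$. It stays at 1 for a time $t_e$ and returns symmetrically, so that $\tau\equiv\int\chi^2dt=t_e+\frac{23}{15}t_a$.

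## II. Non-inertial jitter and gravity-gradient noise

Call three distinct configurations $(\alpha_r,\beta_r)$, $r=1,2,3$, a *matched triple* if, for every realization of the noise,

$$\theta^A_{\alpha_r}-\theta^B_{\beta_r}\quad\text{is independent of }r. \tag{7}$$

For the final spin state $\rho$, consider the crossed coherences

$$M_{rs}=\langle\alpha_r\beta_s|\rho|\alpha_s\beta_r\rangle. \tag{8}$$

Their noise phase is $(\theta^A_{\alpha_r}-\theta^B_{\beta_r})-(\theta^A_{\alpha_s}-\theta^B_{\beta_s})=0$. The matrix $M$ is therefore unaffected in every single run. We now construct matched triples.

### A. Non-inertial jitter

Let $U=\mathbf a(t)\cdot\mathbf x$, and let the capsule displacement $\mathbf X$ solve $\ddot{\mathbf X}=\mathbf a$ with $\mathbf X(0)=\dot{\mathbf X}(0)=0$. Apply the extended Galilean transformation

$$\mathbf x_k=\mathbf x'_k-\mathbf X,\qquad\mathbf p_k=\mathbf p'_k-m_k\dot{\mathbf X}.$$

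It removes $U$ and leaves $V$ unchanged, because $V$ depends only on differences of positions. Up to a c-number,

$$H'=H_0+\sum_{k,j}|j\rangle\langle j|_k\,\mathbf f_{k,j}(t)\cdot\mathbf X(t), \tag{9}$$

where $H_0$ is the noise-free Hamiltonian. The second term commutes with $H_0$. The transformation does not act on the spins, so it drops out when the motion is traced over. Hence

$$\rho[\mathbf a]=R\,\rho[0]\,R^\dagger,\qquad R=\bigotimes_k\sum_je^{i\theta_{k,j}}|j\rangle\langle j|_k, \tag{10}$$

with

$$\theta_{k,j}=-\frac1\hbar\int\mathbf f_{k,j}\cdot\mathbf X\,dt=-\frac{m_k}{\hbar}\int\mathbf a\cdot\mathbf u_{k,j}\,dt. \tag{11}$$

The last step integrates by parts twice. Equation (10) is exact for any initial wavepackets and for the full interaction $V$. For a single interferometer, compare [17].

Now take two masses driven by the same forces, $\mathbf f_{A,j}=\mathbf f_{B,j}$. Equation (11) gives $\theta_{A,j}=\theta_{B,j}$, so

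$$(-1,-1),\quad(0,0),\quad(1,1) \tag{12}$$

is a matched triple. The masses need not be equal, since only the forces enter.

The conclusion also holds if both masses sit in spin-independent harmonic traps of the same frequency $\omega$, fixed to the capsule. One then chooses $\ddot{\mathbf X}+\omega^2\mathbf X=\mathbf a$ and uses the first form of Eq. (11).

### B. Gravity gradients and higher multipoles

Place $\ell+1$ masses at distinct points $D_k\hat{\mathbf n}$ on a line, $k=0,\dots,\ell$, and give all of them the paths (6). For a constant $C$, define

$$w_k=\frac{C}{\prod_{l\ne k}(D_k-D_l)},\qquad m_k=|w_k|. \tag{13}$$

Assign mass $k$ to A if $w_k>0$ and to B otherwise. These are finite-difference weights, as in [9,10], but here their sign defines the bipartition.

Consider the three configurations in which all masses carry the same label $j$. For these,

$$\theta^A_j-\theta^B_j=-\frac1\hbar\int dt\sum_kw_k\,U(D_k\hat{\mathbf n}+\mathbf u_j,t). \tag{14}$$

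By Lagrange interpolation, $\sum_kw_kP(D_k)$ equals $C$ times the coefficient of $D^\ell$, for any polynomial $P$ of degree at most $\ell$. For $P(D)=U(D\hat{\mathbf n}+\mathbf u_j,t)$ that coefficient does not depend on $\mathbf u_j$. The three configurations are thus matched for all noise of order $\ell$.

For $\ell=2$ the construction gives

$$(D_0,D_1,D_2)=(0,d,L),\qquad(m_0,m_1,m_2)=m\Big(1-\frac dL,\ 1,\ \frac dL\Big). \tag{15}$$

The middle mass belongs to B. When $L\gg d$, the third mass is light and distant.

A gradient also prevents the loops from closing perfectly, an effect that the path model omits. For $\ell=2$ we can include it to all orders in the noise. We set $V$ aside for this calculation and add its phase along the unperturbed paths afterwards.

Without the spin-dependent force, the Heisenberg position is $\mathbf y_k(t)+\hat{\boldsymbol\xi}_k(t)$. The classical trajectory $\mathbf y_k$ is an affine function of $D_k$, and the fluctuation obeys $\ddot{\hat{\boldsymbol\xi}}_k=-\mathsf T\hat{\boldsymbol\xi}_k$. Its unequal-time commutators equal $i\hbar/m_k$ times functions independent of $k$. The Magnus series for the spin-dependent force therefore ends at second order. The interaction-picture propagator for label $j$ is

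$$\exp\Big\{\frac{im_k}{\hbar}\Big[\kappa_j+\int\ddot{\mathbf u}_j\cdot(\mathbf y_k-\mathbf D_k+\hat{\boldsymbol\xi}_k)\,dt\Big]\Big\}, \tag{16}$$

with $\kappa_j$ real and independent of $k$.

For centred Gaussian wavepackets, the $(j,j')$ coherence of mass $k$ is then multiplied by

$$e^{im_k(\mu_{jj'}+\nu_{jj'}D_k)}\,e^{-\langle\hat\eta_k^2\rangle/2}, \tag{17}$$

where, after two integrations by parts,

$$\hat\eta_k=-\frac{m_k}{\hbar}\int(\mathbf u_j-\mathbf u_{j'})^T\,\mathsf T\,\hat{\boldsymbol\xi}_k\,dt. \tag{18}$$

The real numbers $\mu_{jj'}$ and $\nu_{jj'}$ are independent of $k$ and antisymmetric in $j,j'$. In Eq. (8), A contributes $(j,j')$ and B contributes $(j',j)$. The total phase is thus $\sum_kw_k(\mu_{jj'}+\nu_{jj'}D_k)=0$.

Only the real factor in Eq. (17) remains. Equation (18) has the form of the GGN phase of [3], with the lever arm $d/2$ replaced by the position fluctuation of the wavepacket. For a packet of width $\sigma$, the loss of coherence is reduced by a factor of order $(\sigma/d)^2$. This is about $10^{-9}$ for $\sigma=1$ nm and $d=30\ \mu$m.

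## III. Testing quantum gravity using a spin entanglement witness

### A. Three-path QGEM

Given a matched triple and three angles $\gamma_r$, let $|e\rangle=3^{-1/2}\sum_re^{i\gamma_r}|\alpha_r\beta_r\rangle$. Define the witness by partial transposition [18]:

$$\mathcal W=(|e\rangle\langle e|)^{T_B}=\frac13\sum_{r,s}e^{i(\gamma_r-\gamma_s)}|\alpha_r\beta_s\rangle\langle\alpha_s\beta_r|. \tag{19}$$

On a product state $|\psi\rangle|\psi'\rangle$ its value is $|\langle e|\psi,\psi'^*\rangle|^2\ge0$. A negative value therefore certifies entanglement, with no assumption about the noise. Moreover,

$$\langle\mathcal W\rangle=\frac13\sum_{r,s}e^{-i\gamma_r}M_{rs}\,e^{i\gamma_s} \tag{20}$$

involves only the protected coherences.

Prepare each spin in an equal superposition, so that every configuration has the same probability $p$. Equation (4) gives $M_{rs}=p\,e^{i\delta_{rs}}$, where $\delta_{rs}=\phi_{\alpha_r\beta_s}-\phi_{\alpha_s\beta_r}$. Define the *loop phase*

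$$\Theta=\delta_{12}+\delta_{23}+\delta_{31}, \tag{21}$$

reduced to $(-\pi,\pi]$. Any phase that depends on one party alone cancels in $\Theta$.

The three angles $\delta_{rs}-\gamma_r+\gamma_s$, for $rs=12,23,31$, are constrained only by their sum being $\Theta$ modulo $2\pi$. We choose each to be $(\Theta+2\pi\,\mathrm{sgn}\,\Theta)/3$. Then

$$\boxed{\ \langle\mathcal W\rangle=p\Big[1+2\cos\frac{2\pi+|\Theta|}{3}\Big]\simeq-\frac{p\,|\Theta|}{\sqrt3}\ } \tag{22}$$

where the last form holds for small $\Theta$. The cosine is below $-1/2$ whenever $0<|\Theta|\le\pi$, so every nonzero loop phase is detected.

For two masses $m$ with relative position $\mathbf D$ we have $p=1/9$. Up to local terms, $\phi_{jj'}=\varphi\big((j'-j)h\big)$, where

$$\varphi(s)=\frac{Gm^2}{\hbar}\int\frac{dt}{|\mathbf D+s\chi(t)\hat{\mathbf x}|}.$$

The triple (12) has loop phase

$$\Theta_2(\mathbf D)=2[\varphi(h)-\varphi(-h)]-[\varphi(2h)-\varphi(-2h)]. \tag{23}$$

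In the collinear geometry, $\mathbf D=d\hat{\mathbf x}$ with $d>2h$, this becomes

$$\Theta_2=\frac{Gm^2}{\hbar}\int\frac{12\,u^3\,dt}{(d^2-u^2)(d^2-4u^2)}>0,\qquad u=h\chi(t). \tag{24}$$

**Result 1.** *For two three-path interferometers driven by the same forces, $\langle\mathcal W\rangle$ is exactly independent of $\mathbf a(t)$ under the Hamiltonian (2) with noise of order 1. Its value in the path model is given by Eq. (22), and it is negative whenever $\Theta_2\ne0$ modulo $2\pi$.*

Two kinds of local measurement suffice. The first reads both labels and gives the probability $P_=$ that they agree. For the second, choose three independent uniform phases $\vartheta_j$ in each run, and measure A and B in the bases

$$\frac1{\sqrt3}\sum_je^{2\pi inj/3+i\vartheta_j+i\gamma_j}|j\rangle,\qquad\frac1{\sqrt3}\sum_je^{2\pi inj/3+i\vartheta_j}|j\rangle,$$

respectively, with outcomes $n=0,1,2$. After averaging over $\vartheta_j$, the projector onto equal outcomes is

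$$\frac13\Big[\mathbb I+\sum_{j\ne j'}e^{i(\gamma_j-\gamma_{j'})}|jj'\rangle\langle j'j|\Big].$$

If $P_F$ denotes its probability, then

$$\langle\mathcal W\rangle=P_F-\tfrac13(1-P_=). \tag{25}$$

The angles $\gamma_j$ can be calibrated with the noise present, because the $M_{rs}$ are observable.

### B. Additional masses

For the array of Sec. II B, $p=3^{-(\ell+1)}$. Interactions within one party cancel in $\Theta$, so

$$\Theta=\sum_{k\in A}\sum_{l\in B}\frac{m_km_l}{m^2}\,\Theta_2\big((D_l-D_k)\hat{\mathbf n}\big). \tag{26}$$

Take $D_0=0$, $D_1=d$ and $D_k=(k-1)L$ for $k\ge2$, and normalize $w_1=-m$. Then $w_0=m\prod_{k\ge2}(1-d/D_k)$, while $w_k=O(md/L)$ for $k\ge2$. Since $\Theta_2$ decays with distance, $\Theta\to\Theta_2(d\hat{\mathbf n})$ as $L\to\infty$. The loop phase is thus nonzero at sufficiently large finite $L$.

**Result 2.** *In the path model, $\ell+1$ three-path interferometers prepared in a product state give a negative $\langle\mathcal W\rangle$ that is independent of all noise of order $\ell$.*

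The operator $\mathcal W$ is a sum of products of single-spin operators, so no joint measurements are needed.

Jitter alone can also be cancelled with two-path interferometers. Give A a second mass R, which serves as a phase reference in the sense of [19]. Drive all three masses with the same forces, and use labels 0 and 1. In the order $(A,R;B)$, the configurations

$$(00;0),\quad(10;1),\quad(01;1)$$

are matched, because each has $\theta^A-\theta^B=\theta_0$. Equation (21) gives

$$\Theta=\phi_{10;1}-\phi_{10;0}-\phi_{01;1}+\phi_{01;0}=\Phi_{AB}-\Phi_{RB}. \tag{27}$$

Here $\Phi_{AB}$ and $\Phi_{RB}$ are the usual two-path entangling phases, $\phi_{11}-\phi_{10}-\phi_{01}+\phi_{00}$, of the two pairs. For a distant reference, $|\Theta|\to|\Phi_{\rm eff}|$.

**Result 3.** *Three two-path interferometers driven by the same forces give a witness that is exactly independent of $\mathbf a(t)$. It is described by Eq. (22) with $p=1/8$, and it retains the $d^{-3}$ entangling phase.*

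### C. Detectability of entanglement

We return to two masses and include imperfections. If these multiply $M_{rs}$ by real visibilities $v_{rs}$ with mean $\bar v$, Eq. (20) becomes

$$\langle\mathcal W\rangle=p\Big[1+2\bar v\cos\frac{2\pi+|\Theta|}{3}\Big]\simeq p\Big[1-\bar v-\frac{|\Theta|}{\sqrt3}\Big]. \tag{28}$$

Consider a Gaussian differential phase that is linear in $j$ and has variance $\Gamma$ between the outer paths. It gives $v_{13}=e^{-\Gamma/2}$ and $v_{12}=v_{23}=e^{-\Gamma/8}$, and so adds $\Gamma/4$ to $1-\bar v$. There are three contributions.

* **Force mismatch.** Let the force on B be $1+\epsilon$ times that on A. By Eq. (11), $\Gamma=\epsilon^2\Gamma_{\rm jitter}$. For white noise $\Gamma_{\rm jitter}=S_{AA}m^2\Delta x^2\tau/\hbar^2$, as in [3].
* **GGN.** Let $\Gamma_{\rm gg}$ be the variance of $(m/\hbar)\int\mathbf D^T\mathsf T\,\mathbf u_1\,dt$, which in the collinear geometry is the quantity used in [3]. Then $\Gamma=4\Gamma_{\rm gg}$.
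* **Decoherence.** If each single-mass coherence is reduced by a factor no smaller than $e^{-\Gamma_{\rm d}/2}$, the contribution to $1-\bar v$ is at most $\Gamma_{\rm d}$.

For independent noises, and to first order in these small quantities, Eq. (1) is replaced by

$$\boxed{\ \frac{|\Theta|}{\sqrt3}>\frac{\epsilon^2}{4}\,\Gamma_{\rm jitter}+\Gamma_{\rm gg}+\Gamma_{\rm d}\ } \tag{29}$$

With ideal matching, the array (15) further replaces $\Gamma_{\rm gg}$ by the much smaller loss in Eq. (17).

A conducting screen is normally needed between the masses [20]. In the collinear geometry it pulls differently on the three paths, which spoils the force matching. We therefore split the masses parallel to the screen and hold them by spin-independent confinement normal to it, as in [21]. An ideal plane screen then acts identically on all three paths. The two interferometers must be offset along $\hat{\mathbf x}$, since otherwise Eq. (23) vanishes by symmetry.

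As an example close to that of [3], take $m=10^{-15}$ kg, $t_a=0.5$ s, $t_e=1$ s, $h=12\ \mu$m and $\mathbf D=(h,0,2h)$. The width $\Delta x$ and the closest approach are both $24\ \mu$m. Counting only the hold stage,

$$|\Theta|=\frac{Gm^2t_e}{\hbar h}\Big(1-\frac1{\sqrt2}+\frac1{\sqrt{13}}-\frac1{\sqrt5}\Big)\approx6.5\times10^{-3}. \tag{30}$$

For the same width and closest approach, the two-path phase is $8.8\times10^{-3}$ in the collinear geometry and $1.5\times10^{-2}$ in the parallel one. Keeping only the jitter term in Eq. (29) gives

$$S_{AA}^{1/2}<\frac{\hbar}{|\epsilon|\,m\Delta x}\sqrt{\frac{4|\Theta|}{\sqrt3\,\tau}}\approx\frac{0.4}{|\epsilon|}\ \frac{\mathrm{fm\,s^{-2}}}{\sqrt{\mathrm{Hz}}}. \tag{31}$$

Equation (1) with $\Phi_{\rm eff}=0.015$ gives $0.4\ \mathrm{fm\,s^{-2}}/\sqrt{\mathrm{Hz}}$. Matching the forces to $10^{-4}$ would thus allow $10^8$ times more noise power. The mismatch can be measured by shaking the capsule deliberately, since the phase of $M_{rs}$ then shifts in proportion to $\epsilon$.

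The protection has a statistical cost. In Eq. (25), $P_F\simeq2/9$ and $P_==1/3$. An optimal division of $n$ runs between the two measurements gives a standard error $(\sqrt{14}+\sqrt2)/(9\sqrt n)$. Resolving the signal at one standard deviation therefore takes $n\simeq80/\Theta^2$ runs, whatever the jitter at $\epsilon=0$. The noise-free two-path witness [22] needs about $4/\Phi_{\rm eff}^2$. Our example requires about $2\times10^6$ runs, and this number falls as $m^{-4}$ while $\Theta$ is small.

## IV. Generality of analysis and minimal setups

We now show that the numbers of masses and paths cannot be reduced. We use the path model, with finitely many continuous paths for each mass, all starting at $\mathbf D_k$. Different labels of one mass have different paths, and paths of different masses never meet. The amplitudes $c_\alpha$ and $c'_\beta$ are arbitrary and nonzero.

It suffices to consider noise that distant gravitational sources could produce. Let $P_\nu$ be a basis of the harmonic polynomials of degrees 1 to $\ell$, and let their coefficients in $U$ be independent white Gaussian noises of spectral density $S$. Each configuration has a history of multipole moments,

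$$Q_\nu(t)=\sum_km_kP_\nu(\mathbf x_k(t)).$$

Averaging Eq. (4) multiplies the coherence between two configurations by

$$\exp\Big[-\frac{S}{2\hbar^2}\sum_\nu\int(Q_\nu-Q'_\nu)^2dt\Big]. \tag{32}$$

As $S\to\infty$, the state converges exponentially to a state $\bar\rho$ that retains only coherences between equal histories. If $\bar\rho$ is separable, no witness can have a negative value independent of the noise.

**Result 4.**

*(a) With $N\le\ell$ masses, $\bar\rho$ is separable, for any number of paths.*

*(b) With two masses and $\ell=1$, $\bar\rho$ is separable if either mass has only two paths.*

*(c) With two masses at distance $d$, $\ell=1$, and displacements at most $u_*<d/2$, the trace distance from $\bar\rho$ to the separable states is at most*

$$\frac{Gm_Am_Bt_f}{\hbar}\,\frac{8u_*^3}{d^3(d-2u_*)}. \tag{33}$$

*Proof of (a).* Suppose two configurations $\mathbf x_k(t)$ and $\mathbf x'_k(t)$ have equal histories. The set of times at which they coincide is closed and contains $t=0$. Let $t_0$ belong to it.

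Choose a plane on which the $N$ points $\mathbf x_k(t_0)$ have distinct projections, and let $z$ be a complex coordinate on that plane. The real and imaginary parts of $z^n$ are harmonic, so

$$\sum_km_kz_k(t)^n=\sum_km_kz'_k(t)^n,\qquad n=1,\dots,N.$$

The map from $(z_k)$ to these $N$ sums has the Vandermonde Jacobian

$$N!\prod_km_k\prod_{k<l}(z_l-z_k),$$

which is nonzero at $t_0$. The map is therefore locally injective, and $z_k(t)=z'_k(t)$ near $t_0$.

Only finitely many plane orientations are excluded, so we can repeat the argument with a second, non-parallel plane. This gives $\mathbf x_k=\mathbf x'_k$ near $t_0$. The set of coincidence times is thus open as well as closed, and it is the whole interval. Hence $\bar\rho$ is diagonal in the labels, and separable. ∎

*Proof of (b).* Write $\mathbf q_\alpha=m_A\mathbf u_{A,\alpha}$ and $\mathbf r_\beta=m_B\mathbf u_{B,\beta}$, regarded as functions of time. A coherence survives when $\mathbf q_\alpha+\mathbf r_\beta=\mathbf q_{\alpha'}+\mathbf r_{\beta'}$.

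Let B have labels 1 and 2. The surviving off-diagonal elements connect $(\alpha,2)$ with $(\alpha',1)$, where $\mathbf q_{\alpha'}=\mathbf q_\alpha+\mathbf r_2-\mathbf r_1$. Since $\mathbf r_2\ne\mathbf r_1$, these relations arrange the labels of A into disjoint chains without cycles. We can therefore choose phases along each chain such that

$$\zeta_{\alpha'}-\zeta_\alpha=\phi_{\alpha'1}-\phi_{\alpha2}.$$

The product state $\sum_\alpha c_\alpha e^{i\zeta_\alpha}|\alpha\rangle\otimes\sum_\beta c'_\beta|\beta\rangle$ has the same surviving elements as Eq. (4). Thus $\bar\rho$ is a limit of mixtures of local unitaries applied to a product state, and is separable. ∎

*Proof of (c).* Expand $1/|\mathbf D+\mathbf s|$ to second order in $\mathbf s=\mathbf u_B-\mathbf u_A$. The Legendre series bounds the remainder by $|\mathbf s|^3/[d^3(d-|\mathbf s|)]$, with $|\mathbf s|\le2u_*$. Truncation thus changes each $\phi_{\alpha\beta}$ by at most the quantity (33). It changes the state by at most the same amount in trace distance, and averaging over the noise cannot increase this distance.

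The truncated phase consists of local terms and $\mathcal B(\mathbf q_\alpha,\mathbf r_\beta)$, where

$$\mathcal B(\mathbf q,\mathbf r)=-\frac G\hbar\int\mathbf q^T\Big(\nabla\nabla\frac1{|\mathbf D|}\Big)\mathbf r\,dt.$$

This bilinear form is symmetric, so

$$2\mathcal B(\mathbf q,\mathbf r)=\mathcal B(\mathbf q+\mathbf r,\mathbf q+\mathbf r)-\mathcal B(\mathbf q,\mathbf q)-\mathcal B(\mathbf r,\mathbf r).$$

The first term cancels in every surviving coherence, and the other two are local. The truncated state is therefore separable after averaging. ∎

Part (a) shows that Result 2 uses the fewest possible masses. Part (b) shows that Result 1 uses the fewest possible paths. Part (c) shows that the $h^3/d^4$ scaling of Eq. (24) is optimal for two masses, so the third mass in Result 3 is needed to keep a $d^{-3}$ signal.

## V. Discussion

Under strong common acceleration noise, the quadratic part of the Newtonian interaction between two masses becomes indistinguishable from local phases. The cubic part does not, and three paths per mass are enough to detect it. This turns the absolute limit on the jitter of the apparatus into a requirement that two forces be equal. Each further multipole order costs exactly one more mass.

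These conclusions have limits. We have not shown that any particular value of $\epsilon$ is experimentally attainable, and the splitting forces must remain uniform over the excursion of the capsule. The protection does not cover noise that acts differently on the masses, such as gas collisions, independent stray forces or tilts of the screen [23]. The tolerance to such noise is somewhat lower than in the two-path protocol, and more runs are needed. Our bounds are accordingly distinct from those of [12], which concern independent forces.

For $\ell\ge3$ the cancellation is established within the path model only, and the signal of the product preparation decreases as $3^{-(\ell+1)}$. The lower bounds assume prescribed paths and broadband noise, so they do not exclude decoupling from slow noise [7] or active correction [11]. Within these assumptions, the minimal number of masses is $\ell+1$ at every order.
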